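\documentclass[a4paper,10pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\hyp}{\mu_{\mathrm{hyp}}}
\newcommand{\shyp}{\mu_{\mathrm{shyp}}}
\newcommand{\can}{\mu_{\mathrm{can}}}
\newcommand{\ghyp}{g_{\mathrm{hyp}}}
\newcommand{\gcan}{g_{\mathrm{can}}}
\newcommand{\gloc}{g_{\mathrm{loc}}}
\newcommand{\gh}{g_{\mathbb{H}}}
\newcommand{\dH}{d_{\mathbb{H}}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ye}{Y_{\varepsilon}}
\title{A short proof of the bounds for Green's functions\\ on noncompact hyperbolic Riemann orbisurfaces}
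\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
In 2014, A.~Aryasomayajula estimated the canonical Green's function of a noncompact hyperbolic
orbisurface, and its difference from the hyperbolic Green's function, uniformly in towers of covers
and in families of modular curves. We obtain these estimates from elementary potential theory, with the
spectral gap as the only spectral input. The argument has explicit constants, and it replaces the number
of cusps and elliptic fixed points in the bound for the difference by its square root. We also make two
necessary corrections to the original statement.
\end{abstract}

\section*{Introduction}
\paragraph{Notation}
Consider a cofinite Fuchsian group $\Gamma\subset\mathrm{PSL}_2(\mathbb{R})$ whose quotient
$X=\Gamma\backslash\HH$ is noncompact and has genus $g\geq 1$. We write $n$ for the total number of cusps
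and elliptic fixed points of $X$, and $\lambda_{X,1}$ for the least nonzero eigenvalue of the hyperbolic
Laplacian ($\infty$ if there is none). Removing the $\varepsilon$-neighborhoods of these $n$ points leaves a
compact set $\Ye$ (Notation~\ref{notn}). The canonical and hyperbolic Green's functions of $X$ are called
$\gcan$ and $\ghyp$. For $z,w\in\HH$ and $\delta>0$, put
\[
\gh(z,w)=\log\bigg|\frac{z-\overline{w}}{z-w}\bigg|^2,\qquad
T(\delta;z,w)=\{\gamma\in\Gamma\mid \dH(z,\gamma w)<\delta\},
\]
and let $S(\delta;z,w)$ be the set obtained from $T(\delta;z,w)$ by discarding the parabolic and elliptic elements.

In \cite{jk}, J.~Jorgenson and J.~Kramer bounded $\ghyp-\gcan$ on compact surfaces by means of an identity
that expresses the canonical metric through the hyperbolic heat kernel. In \cite{key} and \cite{ary},
A.~Aryasomayajula carried the identity and the bounds over to orbisurfaces with cusps. That proof treats the
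parabolic, elliptic, and hyperbolic parts of the heat kernel separately. It uses two kinds of Eisenstein
series, Kronecker's limit function, and bounds for a constant attached to the Selberg zeta function.

In \cite{bruin}, P.~Bruin gave a different treatment, based on the resolvent kernel, lattice point counts,
and pointwise bounds for the spectral expansion. His estimate for $\ghyp-\gcan$ is of order $g^{-1/2}$,
whereas that of \cite{ary} is of order $n/g$. For modular curves $Y_0(N)$ of prime level, the latter is of order $1/g$.

\paragraph{Statement of main results}
We prove the following theorem without any of these tools.

\begin{mainthm}
Fix a cofinite Fuchsian group $\Gamma_*$ with cusps, and numbers $0<\varepsilon<1$ and $\delta>0$. For all
subgroups $\Gamma\subset\Gamma_*$ of finite index such that $X=\Gamma\backslash\HH$ has genus $g\geq1$, we have
\begin{align}
\sup_{z,w\in\Ye}\big|\gcan(z,w)-\ghyp(z,w)\big|
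&=O_{\Gamma_*,\varepsilon}\bigg(\frac{\sqrt{\min\{n,g\}}}{g}\Big(1+\frac{1}{\lambda_{X,1}}\Big)\bigg),\label{main1}\\
\sup_{z,w\in\Ye}\bigg|\gcan(z,w)-\sum_{\gamma\in T(\delta;z,w)}\gh(z,\gamma w)\bigg|
&=O_{\Gamma_*,\varepsilon,\delta}\bigg(1+\frac{1}{\lambda_{X,1}}\bigg).\label{main2}
\end{align}
Estimate \eqref{main2} also holds with $S$ in place of $T$, when $z$ and $w$ are represented by lifts at minimal
distance. For congruence subgroups of $\mathrm{PSL}_2(\mathbb{Z})$, in particular for $Y_0(N)$, $Y_1(N)$, and $Y(N)$,
the two bounds are $O_{\varepsilon}(\sqrt{\min\{n,g\}}/g)$ and $O_{\varepsilon,\delta}(1)$.
\end{mainthm}

The hypothesis covers both types of admissible sequences considered in \cite{ary}, whose main result is
Theorem~5.9 there (estimates (3) and (4) of its introduction). Estimate \eqref{main1} strengthens the first
half of that result, which has $n$ in place of $\sqrt{\min\{n,g\}}$. Estimate \eqref{main2} is the second half,
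including the bound $O_{\varepsilon,\delta}(1)$ for modular curves, with two corrections. The version in \cite{ary}
has an additional factor $n/g$ on the right, and it uses $S$ with lifts in a fixed fundamental domain. Remark~\ref{corrections}
shows that each of these features makes the assertion false. When $n/g$ is bounded below, \eqref{main2} does
give the bound with the additional factor.

The proof has three steps. First, subtracting a truncation of $\gh$ from $\ghyp$ turns the spectral gap into
pointwise bounds. Next, a curvature computation expresses $\ghyp-\gcan$, up to a constant, through quantities
bounded in the first step. Finally, an $L^2$-estimate controls the constant.

The ingredients are classical, and we indicate their origins where they occur. The simplification comes from
how they are combined. All cusps and elliptic fixed points enter through one bounded function, and the
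constant is never evaluated. No result of \cite{key} or \cite{ary} is used.

\paragraph{Arithmetic significance}
The function $\gcan$ supplies the archimedean terms in the intersection theory of S.~Arakelov \cite{arakelov}.
Upper bounds for it on modular curves enter the running time analysis of the algorithm for Galois
representations in \cite{edix}. In 2026, in \cite{jkss}, J.~Jorgenson, J.~Kramer, L.~Smajlovi\'c, and P.~Spilioti used
its value at a pair of cusps to find second-order asymptotics for Arakelov invariants of $X_0(N)$.
Such asymptotics need finer information than the uniform bounds considered here.

\paragraph{Organization of the paper}
Section~1 contains definitions and some hyperbolic geometry. Sections~2 and~3 give explicit bounds for
$\ghyp$ and $\gcan$ on a single orbisurface, together with an extension to the neighborhoods of cusps and
elliptic fixed points. The Main Theorem is deduced in Section~4.

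\section{Background material}
\paragraph{Hyperbolic metric}
Let $\overline{X}$ be the compact Riemann surface obtained by adding the cusps to $X$, and let
$\Sigma\subset\overline{X}$ be the set of cusps and elliptic fixed points. For $s\in\Sigma$ of order $m_s$
(with $m_s=\infty$ at a cusp), put $\alpha_s=1-1/m_s$. The hyperbolic area form $\hyp$ has total mass
\begin{equation}\label{volume}
V=2\pi\Big(2g-2+\sum_{s\in\Sigma}\alpha_s\Big),
\end{equation}
and we put $\shyp=\hyp/V$. Norms and inner products of functions refer to $L^2(X,\hyp)$.

In a local coordinate $t=x+iy$ on $\overline{X}$, we write $\hyp=\rho\,dx\,dy$. We normalize
$dd^cf=\pi^{-1}f_{t\bar t}\,dx\,dy$, so that $dd^c\log|t|^2=\delta_0$. The standard coordinate $t=\vartheta_s(z)$ is
$\exp(2\pi i\sigma_s^{-1}z)$ at a cusp with scaling matrix $\sigma_s$, and $((z-s)/(z-\overline{s}))^{m}$ at an
elliptic fixed point of order $m$. The respective densities are
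\begin{equation}\label{density}
\rho_s(t)=\frac{1}{(|t|\log|t|)^2},\qquad \rho_s(t)=\frac{4|t|^{2/m-2}}{m^2(1-|t|^{2/m})^2}.
\end{equation}
Since the curvature is $-1$ away from $\Sigma$, these formulas give, in any chart of $\overline{X}$, the equality of currents
\begin{equation}\label{curvature}
dd^c\log\rho=\frac{\hyp}{2\pi}-\sum_{s\in\Sigma}\alpha_s\delta_s .
\end{equation}

\paragraph{Canonical metric}
Choose a basis $\omega_1,\dots,\omega_g$ of the holomorphic $1$-forms on $\overline{X}$, orthonormal for
$\frac{i}{2}\int\omega\wedge\overline{\omega'}$, and write $\omega_j=f_j\,dt$ locally. The canonical form $\can$,
of mass one, and the function $F$ are defined by
\[
g\can=\sum_{j=1}^g|f_j|^2\,dx\,dy=F\hyp .
\]

\paragraph{Green's functions}
For $\mu=\can$ and $\mu=\shyp$, the Green's functions $\gcan$ and $\ghyp$ are the solutions of
\[
dd^cg_\mu(\cdot,w)=\mu-\delta_w\quad\text{on }\overline{X},\qquad \int_X g_\mu(\cdot,w)\,\mu=0 .
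\]
They are unique, since a distribution on $\overline{X}$ annihilated by $dd^c$ is constant. Both are symmetric, and in a
chart of $\overline{X}$ the function $\gcan(z,w)+\log|z-w|^2$ is smooth (see \cite{arakelov}). The operator
\[
Gf(z)=\int_X\ghyp(z,w)f(w)\hyp(w)
\]
vanishes on constants and is $4\pi$ times the inverse of the Laplacian on their orthogonal complement. The continuous
spectrum of the Laplacian is $[1/4,\infty)$; see \cite{iwaniec} or \cite{bruin} for these standard facts. Thus, for bounded $f$,
\begin{equation}\label{G}
dd^cGf=\langle f,1\rangle\shyp-f\hyp,\qquad \langle Gf,1\rangle=0,\qquad \|Gf\|\leq\frac{4\pi}{\lambda}\|f\|,
\end{equation}
where $\lambda=\min\{\lambda_{X,1},1/4\}$. Put $h=GF/g$ and $c=\int_Xh\can$. Then $dd^ch=\shyp-\can$, and we have the
familiar comparison formula (cf.\ \cite{bruin,jk})
\begin{equation}\label{compare}
\ghyp(z,w)-\gcan(z,w)=h(z)+h(w)-c .
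\end{equation}
Indeed, $\ghyp(z,w)-h(z)-h(w)+c$ satisfies both conditions that define $\gcan$.

With $d_X$ the hyperbolic distance on $X$, our model for the singularity of both functions is
\[
\gloc(z,w)=\max_{\gamma\in\Gamma}\gh(z,\gamma w)=\log\bigg(1+\frac{1}{\sinh^2(d_X(z,w)/2)}\bigg).
\]

\begin{notn}\label{notn}
Let $0<\varepsilon<1$. Attach to each elliptic fixed point of $\Gamma$ in $\HH$ the open disk of radius $\varepsilon$ about
it. Attach to each parabolic fixed point, with scaling matrix $\sigma$, the horodisk
$\Im(\sigma^{-1}z)>\log(1/\varepsilon)/2\pi$. Their images, with the cusps added, are neighborhoods $U_s$ of the
points $s\in\Sigma$, and we put $\Ye=\overline{X}\setminus\bigcup_sU_s$.

We call $\varepsilon$ \emph{small for} $\Gamma$ if $\varepsilon\leq e^{-2}$ and these disks and horodisks have pairwise
disjoint closures in $\HH$. This holds for all $\varepsilon$ close enough to $0$. The $U_s$ are then disjoint coordinate
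disks $\{|\vartheta_s|<\tau_s\}$.

Let $\ell_X$ be the least translation length of a hyperbolic element of $\Gamma$, and $m_X$ the largest order of an elliptic
fixed point ($1$ if there is none). Until the end of Section~3, we fix a small $\varepsilon$ and a number
$0<r\leq\min\{\ell_X/2,\varepsilon/m_X\}$, and put
\[
a=\sinh^2(r/2),\qquad A=4\pi a,\qquad L=\frac{1}{a\lambda}.
\]
So $A$ is the area of a disk of radius $r$. We have $a<1/8$, $L\geq4/a$, and $\|G\|\leq AL$.
\end{notn}

\begin{lem}\label{geometry}
(1) If $z\in\HH$ lies over $\Ye$, then $\dH(z,\gamma z)\geq2r$ for all $\gamma\in\Gamma\setminus\{\mathrm{id}\}$. Hence
the open disk of radius $r$ about $z$ embeds in $X$.

(2) We have $\vol(U_s)\geq A$ for all $s\in\Sigma$, and $\vol(\Ye)\geq\pi g$.
\end{lem}
\begin{proof}
(1) For hyperbolic $\gamma$, use $\ell_X\geq 2r$. For parabolic $\gamma$, and for $\gamma$ fixing an elliptic point $s$ of order $m$,
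the quantity $\sinh(\dH(z,\gamma z)/2)$ is at least
\[
\frac{1}{2\Im(\sigma^{-1}z)}\geq\frac{\pi}{\log(1/\varepsilon)}\geq\pi\varepsilon
\qquad\text{and}\qquad
\sin\Big(\frac{\pi}{m}\Big)\sinh\dH(z,s)\geq\frac{2}{m}\sinh\varepsilon,
\]
respectively. Both bounds exceed $\sinh r$.

(2) The area of $U_s$ is $2\pi/\log(1/\varepsilon)$ or $(4\pi/m_s)\sinh^2(\varepsilon/2)$. In both cases it lies between $A$
and $\pi\alpha_s$. As there is a cusp, \eqref{volume} gives $\vol(\Ye)\geq4\pi(g-1)+\pi\geq\pi g$.
\end{proof}

\section{Bounds for hyperbolic Green's function}
We use the classical device of a compactly supported parametrix.

\begin{prop}\label{hypbound}
(1) If $0\leq f\leq1/A$ and $\int_Xf\hyp\leq M$, then $|Gf|\leq\frac12+L\sqrt{M}$ on $\Ye$.

(2) For distinct $z,w\in\Ye$, we have $|\ghyp(z,w)-\gloc(z,w)|\leq2L$.
\end{prop}
\begin{proof}
Fix $z\in\Ye$, and use the variable $u=\sinh^2(d_X(z,\cdot)/2)$. The set $\{u<a\}$ is an embedded disk. On it, the
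measure $\hyp$ pushes forward to $4\pi\,du$, and radial functions satisfy
\[
dd^c\psi(u)=\frac{1}{4\pi}\big(u(1+u)\psi'(u)\big)'\hyp\qquad(u>0).
\]
Define two functions on $X$, both zero for $u\geq a$, by
\[
b_z=\frac1A,\qquad k_z=\int_u^a\frac{1-v/a}{v(1+v)}\,dv\qquad(u<a).
\]
The function $k_z$ is $C^1$ across $u=a$ and equals $-\log u+O(1)$ near $z$. Therefore $dd^ck_z=b_z\hyp-\delta_z$.
Its integral is
\[
\kappa=\int_Xk_z\hyp=4\pi\int_0^a\frac{1-v/a}{1+v}\,dv\leq\frac{A}{2}.
\]
By \eqref{G}, the two sides of the following equation have the same $dd^c$ and mean zero, so they agree:
\begin{equation}\label{parametrix}
\ghyp(z,\cdot)=k_z-\frac{\kappa}{V}+Gb_z .
\end{equation}

(1) Pair \eqref{parametrix} with $f$. Both $\langle k_z,f\rangle$ and $\langle\kappa/V,f\rangle$ lie in
$[0,\kappa/A]\subset[0,\frac12]$, and
\[
|\langle Gb_z,f\rangle|\leq AL\,\|b_z\|\,\|f\|\leq AL\sqrt{1/A}\sqrt{M/A}=L\sqrt{M}.
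\]

(2) Part (1) gives $|Gb_z(w)|\leq\frac12+L$. Moreover $\kappa/V\leq\frac12$, and
\[
0\leq\gloc(z,\cdot)-k_z=\int_u^\infty\frac{\min\{1,v/a\}}{v(1+v)}\,dv\leq1+\frac1a .
\]
So \eqref{parametrix} yields the bound $L+2+1/a\leq2L$.
\end{proof}

\begin{lem}\label{sums}
If $z,w\in\HH$ lie over distinct points of $\Ye$, then
\[
\sum_{\gamma\in T(\delta;z,w)}\gh(z,\gamma w)=\gloc(z,w)+O_{r,\delta}(1).
\]
The same holds for $S(\delta;z,w)$, provided that $\dH(z,w)=d_X(z,w)$.
\end{lem}
\begin{proof}
The disks of radius $r$ about the points $\gamma w$ are disjoint. Comparing areas, we see that the sum has at most
$\sinh^2((\delta+r)/2)/a$ terms. Let $\gamma_0w$ be a translate nearest to $z$, with $\gamma_0=\mathrm{id}$ in the case of $S$.
Every other translate has distance at least $r$ from $z$, and so contributes at most $1/a$. If $\gamma_0$ occurs in the sum, its term is
$\gloc(z,w)$. Otherwise $d_X(z,w)\geq\delta$, and $0\leq\gloc(z,w)\leq\sinh^{-2}(\delta/2)$.
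\end{proof}

\section{Bounds for canonical Green's function}
By \eqref{compare}, we have to bound $h$ and $c$. We begin with two known facts and include their proofs. For the first,
compare Lemma~2.1 of \cite{jkss} and, near the cusps, \cite{jksup} and \cite{bruin}.

\begin{lem}\label{Fbound}
We have $F\leq2/A$ on $X$.
\end{lem}
\begin{proof}
Let $z\in\Ye$, and choose the basis so that $\omega_2,\dots,\omega_g$ vanish at $z$. In the unit disk model centered at $z$, we
have $\rho(0)=4$, and the disk $|t|<\tanh(r/2)$ embeds in $X$. The mean value inequality gives
$\pi\tanh^2(r/2)|f_1(0)|^2\leq1$. Hence $F(z)=|f_1(0)|^2/4\leq(1+a)/A\leq2/A$.

On $U_s$, the function $F\rho_s=\sum_j|f_j|^2$ is subharmonic, and $\partial U_s\subset\Ye$. Hence
\begin{equation}\label{thin}
F\rho_s\leq 2\rho_s(\tau_s)/A\qquad\text{on }U_s .
\end{equation}
The densities \eqref{density} decrease with $|t|$ as long as $|t|<1/e$, respectively $|t|^{2/m}<1/3$. So
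$\rho_s\geq\rho_s(\tau_s)$ on $U_s$, and the claim follows.
\end{proof}

The second fact is Arakelov's curvature formula \cite{arakelov}. The proof goes through Schiffer's classical expression for
the Bergman kernel as a mixed derivative of a Green's function.

\begin{lem}\label{arakelovformula}
In a chart of $\overline{X}$, put $H(z,w)=\gcan(z,w)+\log|z-w|^2$. Then
\[
dd^c\big(H(z,z)\big)=(2-2g)\can .
\]
\end{lem}
\begin{proof}
For $w$ in the chart and $z\neq w$ in $\overline{X}$, consider the $(1,0)$-form
$\Omega_w=\frac{\partial}{\partial\overline{w}}\,\partial_z\gcan(z,w)$ in the variable $z$. It is holomorphic, because
$dd^c\gcan(\cdot,w)=\can$ is independent of $w$ there. Near $w$ it equals $H_{z\bar w}\,dz$, so it extends holomorphically to $\overline{X}$.

Stokes's theorem gives $\frac i2\int\partial_z\gcan(z,w)\wedge\overline{\omega_j(z)}=0$ for every $w$. Differentiate this with respect to
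$\overline{w}$. The singular part of $\partial_z\gcan$ is $dz/(w-z)$, and
$\frac{\partial}{\partial\overline{w}}(w-z)^{-1}=\pi\delta_z(w)$. We obtain
\[
\frac i2\int\Omega_w\wedge\overline{\omega_j}+\pi\overline{f_j(w)}=0,
\qquad\text{so that}\qquad
H_{z\bar w}=-\pi\sum_jf_j(z)\overline{f_j(w)} .
\]
On the diagonal, we also have $H_{z\bar z}=H_{w\bar w}=\frac{\pi}{g}\sum_j|f_j|^2$. By the chain rule,
\[
dd^c\big(H(z,z)\big)=\frac1\pi\big(H_{z\bar z}+H_{w\bar w}+2\Re H_{z\bar w}\big)\,dx\,dy=(2-2g)\can .\qedhere
\]
\end{proof}

The next proposition is an integrated form of the key identity of \cite{jk} and \cite{key}, in which the point mass at
each $s\in\Sigma$ has been spread uniformly over $U_s$. Put
\[
R(z)=\lim_{w\to z}\big(\ghyp(z,w)-\gloc(z,w)\big)\quad(z\notin\Sigma),\qquad
\nu_s=\frac{\mathbf{1}_{U_s}}{\vol(U_s)},\qquad \nu=\sum_{s\in\Sigma}\alpha_s\nu_s .
\]

\begin{prop}\label{identity}
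The function $2gh-R+G\nu$ is constant on $\Ye$.
\end{prop}
\begin{proof}
We write $\equiv$ for equality up to an additive constant. In a chart, we have
$\gloc(z,w)=-\log\big(\rho(z)|z-w|^2/4\big)+o(1)$ as $w\to z$. So \eqref{compare} gives
$R-2h+c=H(z,z)+\log(\rho/4)$. By Lemma~\ref{arakelovformula}, \eqref{curvature}, and \eqref{volume}, we have on $\overline{X}$
\[
dd^c\Big(R-2h-\sum_s\alpha_s\gcan(\cdot,s)\Big)
=\frac{\hyp}{2\pi}-\Big(2g-2+\sum_s\alpha_s\Big)\can
=\Big(2g-2+\sum_s\alpha_s\Big)dd^ch .
\]
Consequently
\[
2gh\equiv R-\sum_s\alpha_s\big(\gcan(\cdot,s)+h\big).
\]
It remains to see that $\gcan(\cdot,s)+h\equiv G\nu_s$ on $\Ye$. For $z,z'\in\Ye$, formula \eqref{compare} gives
\[
\ghyp(z,\zeta)-\ghyp(z',\zeta)=\gcan(z,\zeta)-\gcan(z',\zeta)+h(z)-h(z').
\]
The right-hand side is harmonic in $\zeta$ on the whole disk $U_s$, and $\nu_s\hyp$ is a rotation-invariant probability
measure on that disk. Integrating against it, we get $G\nu_s(z)-G\nu_s(z')$ on the left, and the value at $\zeta=s$ on the right.
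\end{proof}

\begin{thm}\label{explicit}
For distinct $z,w\in\Ye$, we have
\[
|\gcan(z,w)-\ghyp(z,w)|\leq\frac{12L\sqrt{\min\{n,g\}}}{g},\qquad
|\gcan(z,w)-\gloc(z,w)|\leq8L .
\]
\end{thm}
\begin{proof}
Since $\int_XF\hyp=g$, Lemma~\ref{Fbound} gives $\|F\|^2\leq2g/A$. With $\|G\|\leq AL$, we find
\[
|c|=\frac{|\langle GF,F\rangle|}{g^2}\leq\frac{2L}{g},\qquad \|h\|^2\leq\frac{2AL^2}{g}.
\]
As $\vol(\Ye)\geq\pi g$ and $2A\leq\pi$, some point $z_0\in\Ye$ satisfies $|h(z_0)|\leq L/g$.

The $U_s$ are disjoint and have area at least $A$, so $0\leq\nu\leq1/A$. Also $\int_X\nu\hyp\leq n$. The two parts of
Proposition~\ref{hypbound} therefore give
\[
|R-G\nu|\leq2L+\tfrac12+L\sqrt n\leq4L\sqrt n\qquad\text{on }\Ye .
\]
By Proposition~\ref{identity}, we get $|h-h(z_0)|\leq4L\sqrt n/g$, and hence $|h|\leq5L\sqrt n/g$, on $\Ye$.
On the other hand, Proposition~\ref{hypbound}\,(1) with $f=F/2$ gives $|h|\leq(1+L\sqrt{2g})/g\leq2L/\sqrt g$ on $\Ye$.
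Now \eqref{compare} yields
\[
|\gcan(z,w)-\ghyp(z,w)|\leq\min\{12L\sqrt n/g,\ 6L/\sqrt g\}.
\]
This proves the first bound. Together with Proposition~\ref{hypbound}\,(2), it proves the second.
\end{proof}

The following supplement is not needed for the Main Theorem. As in \cite{ary} and \cite{bruin}, the maximum principle carries
the bound into the disks $U_s$. Let $\eta>0$ be a lower bound for the distances in $\HH$ between distinct disks and horodisks of
Notation~\ref{notn}. It exists because their closures are disjoint and their boundaries are compact modulo $\Gamma$.

\begin{cor}\label{cusps}
For $s,s'\in\Sigma$, $z\in U_s$, and $w\in U_{s'}$, put
\[
Q(z,w)=\begin{cases}\gcan(z,w)&\text{if }s\neq s',\\
\gcan(z,w)+\log|\vartheta_s(z)-\vartheta_s(w)|^2&\text{if }s=s'.\end{cases}
\]
Then $Q=O_{\varepsilon,r,\eta}(1/\lambda)$.
\end{cor}
\begin{proof}
Implied constants may depend on $\varepsilon$, $r$, and $\eta$; note that $m_X\leq\varepsilon/r$. The function $Q$ is smooth up to the boundary.
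First let $z\in\partial U_s$ and $w\in\partial U_{s'}$. If $s\neq s'$, then $d_X(z,w)\geq\eta$. If $s=s'$, then $d_X(z,w)$ lies between
$\min\{\eta,d_s\}$ and $d_s$, where $d_s$ is the distance from $z$ to $w$ in the quotient of $\HH$ by the stabilizer of $s$. On the circle
$\partial U_s$, this distance is comparable to $|\vartheta_s(z)-\vartheta_s(w)|$. In both cases $Q=\gcan-\gloc+O(1)=O(1/\lambda)$ on
$\partial U_s\times\partial U_{s'}$.

In each variable $dd^cQ=\can$, and $0\leq\can\leq C\,dx\,dy$ with $C=O(1)$ by \eqref{thin}. So both $Q$ and $\pi C|t|^2-Q$ are
subharmonic in that variable. Apply the maximum principle first in $z$, then in $w$.
\end{proof}

\section{Bounds for families of modular curves}
It remains to check that the same $\varepsilon$ and $r$ serve for all finite covers of a given orbisurface.

\begin{proof}[Proof of the Main Theorem]
Decreasing $\varepsilon$ enlarges $\Ye$, so we may assume that $\varepsilon$ is small for $\Gamma_*$. This notion does not involve the genus of
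$X_*=\Gamma_*\backslash\HH$, which may be zero.

Every elliptic disk of $\Gamma$ is one of $\Gamma_*$. Passing to a subgroup of index $j$ in the stabilizer of a parabolic fixed
point divides the height $\Im(\sigma^{-1}z)$ by $j$. So every horodisk of $\Gamma$ lies in the corresponding horodisk of
$\Gamma_*$. Hence $\varepsilon$ is small for $\Gamma$.

Moreover $\ell_X\geq\ell_{X_*}$ and $m_X\leq m_{X_*}$. We may therefore take $r=\min\{\ell_{X_*}/2,\varepsilon/m_{X_*}\}$ for
all $\Gamma$, and then
\[
L\leq\frac1a\Big(4+\frac{1}{\lambda_{X,1}}\Big)=O_{\Gamma_*,\varepsilon}\Big(1+\frac{1}{\lambda_{X,1}}\Big).
\]
Theorem~\ref{explicit} and Lemma~\ref{sums} now give \eqref{main1} and both versions of \eqref{main2}. For congruence subgroups,
take $\Gamma_*=\mathrm{PSL}_2(\mathbb{Z})$ and use Selberg's bound $\lambda_{X,1}\geq3/16$ from \cite{selberg}.
\end{proof}

\begin{rem}
The inclusions above show that an $\eta$ chosen for $\Gamma_*$ also serves for $\Gamma$. So, for $\varepsilon$ small for $\Gamma_*$, the bound in
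Corollary~\ref{cusps} is $O_{\Gamma_*,\varepsilon}(1+1/\lambda_{X,1})$. For congruence subgroups it is $O_\varepsilon(1)$.
\end{rem}

\begin{rem}\label{corrections}
We justify the two corrections mentioned in the introduction. Take $X=Y_0(N)$ with $N$ prime and $g\geq1$, and let
$\varepsilon\leq e^{-6\pi}$ and $\delta=1/10$.

(1) \emph{No factor $n/g$ can be inserted in \eqref{main2}.} The disk of radius $1/5$ about $w=2i$ lies inside the standard fundamental domain of
$\mathrm{PSL}_2(\mathbb{Z})$, between heights $3/2$ and $3$. It therefore embeds in $\Ye$ for every $N$. For $z$ in this disk, the sum over
either $S$ or $T$ equals $\gh(z,w)$ if $\dH(z,w)<\delta$, and $0$ otherwise. Since $\gcan(\cdot,w)$ is continuous across the circle
$\dH(z,w)=\delta$, the supremum in \eqref{main2} is at least $\frac12\log(1+\sinh^{-2}(\delta/2))$. However, $n\leq6$ and
$g\to\infty$ as $N\to\infty$, so $(n/g)(1+1/\lambda_{X,1})\to0$.

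(2) \emph{The set $S$ cannot be used with lifts in a fixed fundamental domain.} Choose a fundamental domain for $\Gamma_0(N)$ that contains the standard one for
$\mathrm{PSL}_2(\mathbb{Z})$. Let $z=-\frac12+\theta+2i$ and $w=\frac12-\theta+2i$, with $\theta\to0^+$. Then $d_X(z,w)\to0$, so
$\gcan(z,w)\to\infty$. The only $\gamma$ with $\dH(z,\gamma w)\to0$ is the translation by $-1$, which is parabolic. Hence the sum over
$S(\delta;z,w)$ stays bounded.
\end{rem}

\end{document}
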